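\documentclass[preprint,prd,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand\nn{\nonumber}
\newcommand\Li{{\rm Li}_2}
\newcommand\ep{\epsilon}
\newcommand\vc[1]{\boldsymbol{#1}}
\allowdisplaybreaks

\begin{document}

\title{Muon transverse momentum and rapidity distributions in the process $e^+e^-\to e^+e^-\mu^+\mu^-$ beyond the equivalent photon approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the inclusive muon distribution in two-photon pair production, $e^+e^-\to e^+e^-\mu^+\mu^-$, at order $\alpha^4$ and at high energy. The transverse momenta of both virtual photons are integrated analytically, so all logarithms and the non-logarithmic term are kept. The distribution is obtained in closed form at central rapidity for any $p_T/m_\mu$, and at all rapidities for $p_T\gg m_\mu$. In the general case it is a single integral of dilogarithms. For $p_T\gg m_\mu$ we also integrate over rapidity and find every coefficient of the resulting cubic polynomial in the large logarithms. Integration over all muon momenta reproduces the known total cross section, including its constant term.
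\end{abstract}

\maketitle

\section{Introduction}

Muon pair production by two photons is a basic test of QED at $e^+e^-$ colliders \cite{Budnev}, and it has been measured up to $\sqrt s=209$ GeV \cite{L3}. Ahmadov \cite{Ahmadov} studied the transverse momentum, rapidity and angular distributions of the subprocess $\gamma\gamma\to\mu^+\mu^-$. He obtained the cross section of $e^+e^-\to e^+e^-\mu^+\mu^-$ from the equivalent photon approximation (EPA), which has logarithmic accuracy.

Total cross sections are known much better. Racah \cite{Racah} completed the leading logarithm of Landau and Lifshitz \cite{LL} with all terms that survive at high energy. The corresponding formulas for $e^+e^-$ beams go back to Baier and Fadin and to Kuraev and Lipatov \cite{KL,BFKK}. For nuclear beams and targets the total Born cross sections are now known at any energy \cite{LM,LLS}.

For the transverse momentum distribution, the analytic results known to us rest on the EPA. Examples are the fiducial cross sections of Ref.~\cite{VZ} and the fragmentation spectra of Ref.~\cite{AK}. The exact dependence on the photon virtualities is included in event generators \cite{Vermaseren,BDK}, where it is integrated numerically. In the related QCD problem \cite{CCH}, differential distributions are also computed numerically \cite{SB}. Radiative corrections to the subprocess are available at one loop \cite{DD,SdE}, and two-loop results have appeared for the crossed reaction \cite{Stotsky}. These calculations use on-shell photons and do not give the terms that the EPA omits.

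In this paper we calculate $d\sigma/dy\,dp_T^2$ and $d\sigma/dp_T^2$ of the muon with the accuracy of Racah's formula, that is, up to power corrections. The results are Eqs.~\eqref{master}, \eqref{central}, \eqref{large} and \eqref{spectrum}, which to our knowledge are new. We consider the two-photon diagrams at order $\alpha^4$, and all final particles other than the $\mu^-$ are unobserved.

\section{The process $\gamma^*\gamma^*\to\mu^+\mu^-$}

We set the muon mass $m=1$, write $\bar x=1-x$ and $\zeta_n=\zeta(n)$, and denote the transverse momentum and rapidity of the $\mu^-$ by $\vc p$ and $y$. Define
\begin{gather}
\xi=p_T^2,\qquad a=\frac1{1+\xi},\qquad b=a^3-a^4,\qquad \rho=\ln(1+\xi),\nn\\
x_{1,2}=\sqrt{\frac{1+\xi}{s}}\,e^{\pm y},\qquad
\frac{d\sigma}{dy\,dp_T^2}=\frac{2\alpha^4}{\pi m^4}\,F .
\end{gather}
Terms of relative order $m_e^2/m^2$ are neglected throughout. Estimates of power corrections are understood up to logarithms. We first take $x_2\ll1$ with $x\equiv x_1$ arbitrary, and call the result $F(x)$.

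\subsection{The matrix element}

Let the first photon carry a fraction $\beta$ of the electron momentum and transverse momentum $\vc q_1$. Its virtuality is $Q^2=(\vc q_1^2+m_e^2\beta^2)/\bar\beta$. The muon takes a fraction $z$ of the photon momentum, so $x=\beta z$. We use
\begin{gather}
\vc u=z\vc q_1,\quad \vc k=\vc p-\vc u,\quad K=\vc k^2,\quad \ep=1+z\bar zQ^2,\quad D=K+\ep,\nn\\
f=\tfrac12(1+\bar\beta^2),\qquad T=z^2+\bar z^2 .
\end{gather}

Our input is the standard high-energy impact representation \cite{BKS,Budnev,BFKK}. In it the positron acts as a Coulomb centre that transfers transverse momentum $\vc q$:
\begin{gather}
F(x)=\int_x^1dz\int\frac{d^2q_1}{\pi\vc q_1^2}\int\frac{d^2q}{\pi(\vc q^2+\Delta^2)^2}\sum_{\rm pol}H,
\qquad \Delta=\frac{m_eD}{s\beta z\bar z},\label{start}\\
H=\big[(2z-1)\,\vc e\cdot\delta\vc\Psi-2z\bar zQ\,e_L\,\delta\psi\big]^2+(\vc e\times\delta\vc\Psi)^2+\vc e^2\,\delta\psi^2 .
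\end{gather}
Here $\vc\Psi=\vc k/D$ and $\psi=1/D$, and $\delta$ denotes the value at $\vc k$ minus the value at $\vc k-\vc q$. For $q_1\gg m_e\beta$ the electron tensor is a sum over two polarizations,
\begin{equation}
(\vc e,e_L)=\big((1-\tfrac\beta2)\hat{\vc q}_1,\ \bar\beta^{1/2}\big),\qquad
(\vc e,e_L)=\big(\tfrac\beta2\hat{\vc q}_1^{\perp},\ 0\big).
\end{equation}
The sign of the longitudinal term can be checked at $\beta\to0$. There $(2z-1)\vc q_1\cdot\vc k-2z\bar z\vc q_1^2=1+\vc p\cdot(\vc p-\vc q_1)-D$, which reproduces the numerator of the muon propagator between two Coulomb vertices.

For $q_1\sim m_e\beta$ the photon is effectively real, with flux $(f-\bar\beta Q^2_{\min}/Q^2)\,dQ^2/Q^2$. This region therefore amounts to the cutoff $u>u_0=m_ex$, together with the subtraction of $\bar\beta$ times the real-photon cross section.

Equation~\eqref{start} requires that the second photon carry a small fraction of the positron momentum. This fails only for $\bar z\lesssim x_2$ or in the power-like tails at large transverse momenta. The error is thus $O(x_2)$.

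\subsection{Integration over the second photon}

Following Fock \cite{Fock}, we map the $\vc k$ plane onto the unit sphere by $\vc n=(2\sqrt\ep\,\vc k,\ \ep-K)/D$. Then
\[
\delta\vc\Psi=\frac{\delta\vc n_\perp}{2\sqrt\ep},\qquad
\delta\psi=\frac{\delta n_3}{2\ep},\qquad
\frac{d^2q}{\vc q^4}=\frac{4\ep}{D^2}\frac{d\Omega}{|\delta\vc n|^4}.
\]
With $\tau=|\delta\vc n|^2/4$ we have $d\Omega=4\pi\,d\tau$. The average of $\delta n_i\delta n_j$ around $\vc n$ is $4\tau^2n_in_j+2\tau\bar\tau(\delta_{ij}-n_in_j)$. The effect of $\Delta$ is the cutoff $\vc q^2>\exp(1)\Delta^2$, that is, $\tau>\exp(1)\,\ep\Delta^2/D^2$. Hence
\begin{gather}
\int\frac{d^2q\;\delta n_i\delta n_j}{\pi(\vc q^2+\Delta^2)^2}=\frac{4\ep}{D^2}\big[(\Lambda+1)\delta_{ij}-\Lambda\,n_in_j\big],\label{sphere}\\
\Lambda=\ln\frac{D}{\Delta\sqrt\ep}-2=\ln\frac{sx\bar z}{m_e\sqrt\ep}-2 .\nn
\end{gather}
For a real first photon this gives the known Bethe--Heitler angular distribution \cite{OM}.

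We now introduce
\begin{gather}
w=\frac{z-x}{\bar x},\qquad v=1-w,\qquad \eta=\frac wv,\nn\\
c=\ln\frac{sx\bar x}{m_e}-2,\qquad \Lambda_0=c+\ln v,\qquad \Lambda_1=c+\tfrac12\ln v .
\end{gather}
Then $z\bar z\bar\beta=\bar x^2wv$, $\ep=1+u^2/\eta$ and $\Lambda=\Lambda_0-\frac12\ln\ep$. Apart from $c$ and the cutoff, the $\vc u$ integrals depend on $z$ and $\beta$ only through $w$. This makes the calculation tractable. Contracting \eqref{sphere} with $\sum H$ gives the master formula
\begin{equation}
F(x)=\int_x^1dz\,\Big\{f\,(TJ_T+J_m)-\bar\beta\,(TS_T^\circ+S_m^\circ)+\bar x^2J_L+\bar x(2-\beta)(2z-1)J_I\Big\}.
\label{master}
\end{equation}
A circle denotes the value at $\vc u=0$. The functions are $J_i=J[S_i]$, where
\begin{gather}
J[W]=\int_{u>u_0}\frac{d^2u}{\pi u^2}\,W,\nn\\
S_T=\Lambda U_T+\frac2{D^2},\qquad U_T=\frac2{D^2}-\frac{4\ep K}{D^4},\qquad
S_m=\frac1{\ep D^2}+\frac{4K\Lambda}{D^4},\\
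S_L=4wv(\ep-1)S_m+8wv\,\frac{\ep\Lambda}{D^4}\big[2(\vc k\cdot\hat{\vc u})^2-K\big],\qquad
S_I=4v\,\frac{(\vc k\cdot\vc u)(\ep-K)\Lambda}{D^4}.\nn
\end{gather}

\subsection{Integration over the first photon}

Let $M[W]=\int d^2u\,W/(\pi\eta)$, $D_\sigma=K+\sigma\ep$ and $r=\xi+\eta$. We need two basic integrals:
\begin{equation}
M[D_\sigma^{-2}]=\frac1{\sigma(\sigma+r)},\qquad
M[D_\sigma^{-2}\ln\ep]=\frac{\ln(1+r/\sigma)}{\sigma r}-\frac{\ln(1+\eta/\sigma)}{\sigma(\sigma+r)} .
\label{basic}
\end{equation}
The first follows by completing the square. For the second, the azimuthal average of $D_\sigma^{-2}$ is $N/R^3$, with $N=\xi+u^2+\sigma\ep$ and $R^2=N^2-4\xi u^2$. One integration by parts leaves the elementary integrals $\int d\ep/R$ and $\int d\ep/(\ep R)$, in which $R^2=r^2$ at $\ep=0$. The factors $\ep/D^3$ and $\ep^2/D^4$ are generated from $D_\sigma^{-2}$ by $-\frac12\partial_\sigma$ and $\frac16\partial_\sigma^2$ at $\sigma=1$.

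Let $W=\Lambda U+U'$, where $U$ and $U'$ are homogeneous of degree $-2$ in $(K,\ep)$. Subscripts $K$ and $\ep$ will denote derivatives, and
\[
\Theta\equiv 1+\xi\,\partial_\xi\qquad\text{at fixed } c,\ u_0,\ w .
\]
Restore $m^2$ by dimensional analysis and differentiate with respect to it. This gives the first two relations below. The third follows from $\partial_\eta\ep=-u^2/\eta^2$ and holds at fixed $\Lambda_0$.
\begin{gather}
M[W_\ep]=-\Theta M[W]-\tfrac12M[U],\qquad
J[W_\ep]=-(\Theta+1)J[W]+W^\circ-\tfrac12J[U],\label{scale}\\
wv\,\partial_wJ[W]=-M[W_\ep].\label{flow}
\end{gather}

The angle-dependent terms reduce to scalar ones. Acting on a function $\omega(K,\ep)$, we have $\partial_{p_i}=-\partial_{u_i}+(2u_i/\eta)\partial_\ep$. We move this operator onto $u_i/u^2$ and onto $(2u_iu_j-u^2\delta_{ij})/u^4$, whose divergences are $2\pi\delta(\vc u)$ and $-\pi\partial_i\delta(\vc u)$. The result is
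\begin{align}
J\big[(\vc k\cdot\vc u)\,\omega_K\big]&=\omega^\circ+M[\omega_\ep],\label{vec}\\
J\big[(2(\vc k\cdot\hat{\vc u})^2-K)\,\omega_{KK}\big]&=-(K\omega_K)_K^\circ+\big(\omega_\ep^\circ+M[\omega_{\ep\ep}]\big)/\eta .\label{ten}
\end{align}
For $S_I$ we use \eqref{vec} with $\omega=\omega^I=\Lambda[1/(2D^2)-2\ep/(3D^3)]$. For $S_L$ we use \eqref{ten} with $\omega=\omega^L=\ep\Lambda/(6D^2)$. We also write
\begin{equation}
S_m=\frac1{3\ep D^2}+V_\ep,\qquad V=\Lambda U_0-\frac1{3D^2},\qquad U_0=-\frac{4K}{3D^3}.
\end{equation}

Put $g=1/(1+r)$, $\phi=\ln(1+r)/r$, $\phi'=d\phi/dr$ and $\nu(g)=g/6-g^2/3$. Equation~\eqref{basic} gives
\begin{align}
M[U_T]&=g_T=\tfrac23(2g-g^2+2g^3),\qquad M[U_0]=g_0=-\tfrac23(g-g^2),\nn\\
M[S_T]&=\Lambda_1g_T-\tfrac23\phi+(2+\tfrac13wv)g+\tfrac13(1-2v)g^2,\nn\\
M[V]&=\Lambda_1g_0+\tfrac13[\phi-(1+v)g],\qquad M[1/(\ep D^2)]=\Theta(g+\phi'),\label{table}\\
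M[\omega^I]&=\Lambda_1\nu(g)-\tfrac1{12}\phi+\tfrac16vg,\qquad
M[\omega^L_\ep]=-\tfrac16\Lambda_1g^2-\tfrac1{12}wg .\nn
\end{align}
For $M[1/(\ep D^2)]$ we used $1/(\ep D^2)=2\int_1^\infty d\sigma\,D_\sigma^{-3}$. It follows that
\begin{align}
J_L={}&\Theta\Big\{4wv\big[\tfrac13(\phi'-\phi+(2+v)g)-\Lambda_1g_0+\tfrac23\Lambda_0a^3\big]+\tfrac43v^2(\Lambda_1g^2-\Lambda_0a^2)+\tfrac23wv^2g\Big\}\nn\\
&-2wvg_0+\tfrac23v^2(g^2-a^2),\label{JL}\\
J_I={}&4v\,\Theta\big[\Lambda_0\nu(a)-\Lambda_1\nu(g)+\tfrac1{12}\phi-\tfrac16vg\big]-2v\,\nu(g).\label{JI}
\end{align}

For the other two functions we need $j=J[D_\sigma^{-2}]$ and $\tilde\jmath=J[D_\sigma^{-2}\ln\ep]$. We integrate \eqref{flow} starting from $w=1$. There $\ep=1$, so $\tilde\jmath=0$ and $j$ is elementary. With $A=\sigma+\xi$,
\begin{align}
j={}&\frac1{A^2}\Big[\ln\frac{A^2\eta}{\sigma u_0^2(A+\eta)}-1+\frac{\xi\eta}{\sigma(A+\eta)}\Big],\nn\\
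\tilde\jmath={}&\frac1{A^2}\Big[\Li\Big(\frac\sigma{\sigma+\eta}\Big)-\Li\Big(\frac{-\xi}{\sigma+\eta}\Big)+\ln\Big(1+\frac\eta\sigma\Big)\ln\Big(1+\frac A\eta\Big)\Big]\\
&-\frac{\ln(1+r/\sigma)}{\sigma r}+\frac{\xi\ln(1+\eta/\sigma)}{\sigma A(A+\eta)}+\frac1{\sigma A}\ln\frac{A+\eta}{\sigma+\eta}.\nn
\end{align}
Using $1/(\ep u^2)=1/u^2-1/(\eta\ep)$ and setting $\sigma=1$ after differentiation, we obtain
\begin{align}
J_T&=\big(2+2\partial_\sigma+\tfrac23\partial_\sigma^2\big)\big(\Lambda_0j-\tfrac12\tilde\jmath\big)+2j,\label{JT}\\
J_m&=-(\Theta+1)J[V]+V^\circ-\tfrac12J[U_0]+\tfrac13\big[j-\Theta(g+\phi')\big],\label{Jm}\\
J[V]&=-\tfrac23(2+\partial_\sigma)\big(\Lambda_0j-\tfrac12\tilde\jmath\big)-\tfrac13j,\qquad J[U_0]=-\tfrac23(2+\partial_\sigma)j .\nn
\end{align}
Equations \eqref{master} and \eqref{JL}--\eqref{Jm} express $F(x)$, for any $x$ and $p_T$, as a single integral.

Let $F_c$ be the small-$x$ limit of $F(x)$ with its logarithms kept, so that $F(x)-F_c=O(x)$. The two-photon cross section is even in $y$. Away from the edge of phase space we therefore have, at all rapidities,
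\begin{equation}
F=F(x_1)+F(x_2)-F_c+O(\min(x_1,x_2)).\label{all}
\end{equation}
Indeed, for $x_2\le x_1$ the first term is accurate to $O(x_2)$ and the other two cancel to $O(x_2)$. The error is at most of order $\sqrt{(1+\xi)/s}$.

\section{The transverse momentum and rapidity distributions}

\subsection{Central rapidity, arbitrary transverse momentum}

For $x\to0$ we have $f=\bar\beta=1$ and $z=w$. Define
\begin{equation}
L_{1,2}=\ln\frac{s\,(m^2+p_T^2)}{m^2m_e^2}\mp2y,\qquad \chi=\zeta_2-\Li(-\xi).
\end{equation}
Then $c=L_2/2-2$. The subtraction in \eqref{master} lowers $\ln(1/u_0^2)$ by one, so the cutoff enters only through $\lambda=2\rho-\ln u_0^2-1=L_1-1$. With this shift understood, $F_c=I_T+I_m+I_{LI}$, where the three terms are the integrals over $0<w<1$ of $TJ_T$, $J_m$ and $J_L+2(w-v)J_I$.

Let $G_k$, $H_k$ and $R_k$ be the integrals over $0<v<1$ of $v^kg$, $v^kg\ln v$ and $v^k\phi$. Since $\partial_vg=g^2/v^2$ and $\partial_v\phi=-\phi'/v^2$, integration by parts gives, for a weight $\varphi(v)$,
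\begin{gather}
n\int_0^1\varphi\,g^{n+1}dv=\varphi(1)a^n-\int_0^1(v^2\varphi)'g^n\,dv,\qquad
\int_0^1v^k\phi'\,dv=(k+2)R_{k+1}-G_{-1},\nn\\
\Theta G_k=a-(k+1)G_k,\qquad \Theta H_k=-(k+1)H_k-G_k,\label{rules}\\
\Theta R_k=G_k-(k+1)R_k+(k+2)R_{k+1}.\nn
\end{gather}
We also use $G_{-1}=\rho/\xi$, the integral $\int_0^1 dv\,g\ln v/(wv)=-a\chi$, and its $\xi$ derivatives.

To integrate $J[W]$ with a weight $\varphi$, set $\Phi=\int_0^w\varphi\,dw$ and $\tilde\Phi=\int_0^w\varphi\ln v\,dw$. Equations \eqref{scale} and \eqref{flow} give
\begin{align}
\int_0^1\varphi J[W]\,dw={}&\Big\{(c\Phi+\tilde\Phi)J[U]+\Phi J[U']\Big\}_{w=1}\nn\\
&-\int_0^1\frac{dv}{wv}\Big\{\Theta\big[\Phi M[W]+(\tilde\Phi-\Phi\ln v)M[U]\big]+\tfrac12\Phi M[U]\Big\}.
\label{parts}
\end{align}

For $\varphi=T$ we have $\Phi=w(2-v+2v^2)/3$ and $\tilde\Phi-\Phi\ln v=-\frac23\ln v-w(13-5v+4v^2)/18$. With $U_T^\circ=2a^2-4b$, Eqs.~\eqref{table} and \eqref{rules} give
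\begin{align}
I_T={}&\big(\tfrac23c-\tfrac{13}{18}\big)\big[U_T^\circ\lambda+\tfrac43a-6a^2+16a^3-\tfrac{44}3a^4\big]+\tfrac43\big[a^2(\lambda-2)+a\big]-\tfrac12A_1\nn\\
&-\Theta(cA_1+A_2)-\tfrac23U_T^\circ\chi-\tfrac49\big[(2a-3a^2+6a^3)\rho+a+2a^2-4a^3-G_0\big],\\
A_1={}&\tfrac29(3a^2-9a+4G_{-1}+6G_1+24G_3),\nn\\
A_2={}&\tfrac19(3a-4a^2)+\tfrac1{27}(10G_{-1}-15G_0+48G_1-18G_2+36G_3)\nn\\
&+\tfrac19(4H_{-1}+6H_1+24H_3-4R_{-1}+2R_0-4R_1).\nn
\end{align}

For $\varphi=1$ we have $\Phi=w$ and $\tilde\Phi-\Phi\ln v=-\ln v-w$. With $U_0^\circ=-\frac43(a^2-a^3)$,
\begin{align}
\int j\,dw={}&a^2(\lambda-2),\qquad
\int J[U_0]\,dw=U_0^\circ\lambda+\tfrac23(a+5a^2-6a^3-G_0),\nn\\
\int J[V]\,dw={}&(c-1)\int J[U_0]\,dw-\tfrac13a^2(\lambda-2)-U_0^\circ\chi+\tfrac23\big[(a-2a^2)\rho+a^2\big]\nn\\
&+\tfrac13(a-G_{-1}-2G_0-H_0-R_0).\nn
\end{align}
Substitution into \eqref{Jm} gives
\begin{align}
I_m={}&(c-1)\big(4b\lambda+\tfrac23a^2-\tfrac{44}3b\big)+a^2\lambda-4b\chi-\big(\tfrac23a+2a^2-4a^3\big)\rho\nn\\
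&-\tfrac13(a+a^2+8a^3-G_0)+\tfrac13\Theta(R_{-1}+R_0-2R_1).
\end{align}

The last term follows directly from \eqref{JL} and \eqref{JI}:
\begin{align}
I_{LI}&=\tfrac12B_1-\tfrac29a^2+\Theta\big[c\big(B_1+\tfrac49a^3-\tfrac29a\big)+B_2\big],\qquad B_1=\tfrac43(G_1+4G_3-a),\\
B_2&=\tfrac1{27}(6a^2-a-10a^3)+\tfrac13(8G_1-6G_2+4G_3+2H_1+8H_3-2R_1+12R_2-16R_3).\nn
\end{align}

In the sum $G_3$, $H_1$ and $H_3$ cancel. Using $G_0=a-\Theta G_0$, we obtain the central distribution:
\begin{equation}
\boxed{\begin{aligned}
F_c={}&\tfrac23(a^2+b)(L_1L_2-2\chi)-\tfrac29(8a^2+17b)(L_1+L_2)-\tfrac29(7a+3a^2-6a^3)\rho\\
&+\tfrac1{27}\big(9a+119a^2+554a^3-578a^4\big)+\frac{dZ}{d\xi}.
\end{aligned}}
\label{central}
\end{equation}
Here
\begin{equation}
Z=\frac\xi9\big(7R_{-1}+R_0-8R_1+36R_2-48R_3-2G_0+8G_1-12G_2\big).\label{Zint}
\end{equation}
Let $d=1/(1-\xi)$. The moments in \eqref{Zint} obey
\[
R_{-1}=d\,(3\zeta_2-2\chi),\qquad
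R_{k+1}=d\Big(R_k-\frac{\rho+G_k}{k+2}\Big),\qquad
\xi G_k=\frac1{k+1}-G_{k-1}.
\]
The first of these follows from the substitution $v=1/(r+1-\xi)$. Solving the recursions gives
\begin{align}
Z={}&\frac{d-1}9\Big[(7+d-8d^2+36d^3-48d^4)(3\zeta_2-2\chi)+2-2d+24d^2\Big]\nn\\
&-\frac\rho3\,(1+2d-12d^2+40d^3-32d^4).\label{Z}
\end{align}
The poles at $\xi=1$ cancel, because \eqref{Zint} is regular there.

The two photons were treated in different ways, so the symmetry of \eqref{central} under $L_1\leftrightarrow L_2$ is a check of the calculation. A second check is that all terms of order $1/\xi$ cancel at large $\xi$, leaving
\begin{equation}
\xi^2F_c\to\tfrac23L_1L_2-\tfrac{16}9(L_1+L_2)-\tfrac43\rho^2+\tfrac{14}9\rho-\tfrac{10}3\zeta_2+\tfrac{149}{27}.\label{climit}
\end{equation}

\subsection{Large transverse momentum, arbitrary rapidity}

Now let $\xi\gg1$, so that $\rho=\ln\xi$, and define
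\begin{equation}
\ell=\ln\frac{p_T^2}{m_e^2x^2},\qquad \kappa=2\ln\frac{sx\bar x}{m_ep_T}-4 .
\end{equation}
At fixed $v$ we expand \eqref{JL}--\eqref{Jm} in $1/\xi$. The region $v\sim1/\xi$, where the $\mu^+$ is collinear to the positron, must be treated separately. There $\vc u\simeq\vc p$ and $\ep=1+v\xi$, and $J_{T,m}=\xi^{-1}\int dK\,S_{T,m}$ with
\begin{equation}
\int_0^\infty dK\,S_T=\frac{4\Lambda+6}{3\ep},\qquad \int_0^\infty dK\,S_m=\frac{2\Lambda+3}{3\ep^2}.\label{Kint}
\end{equation}
Integrating these up to a value $1/\xi\ll v\ll1$ fixes the terms with $\delta(v)$, normalized by $\int_0^1\delta(v)dv=1$. With $\Xi=2\ln v\ln w-\frac32\ln^2v+\Li(w)$, the result is
\begin{align}
\xi^2J_T={}&(\kappa+\rho+2)\Big(\ell+\ln\frac wv\Big)+\big(2\ell-\tfrac{13}3\big)\ln v+\Xi-\tfrac73\kappa-\tfrac12\rho^2-2\zeta_2-5\nn\\
&+\frac23\Big[\frac{\kappa+3+\ln v}{v}\Big]_++\tfrac13\delta(v)\big[2(\kappa+3)\rho-\rho^2-4\zeta_2\big],\nn\\
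\xi^2J_m={}&\ell-\rho+\ln\frac wv+\tfrac13\delta(v)(\kappa+2-\rho),\\
\xi^2J_L={}&\tfrac43w(1+v)(\kappa+\ln v)+4wv\rho+4w^2+\tfrac23v(v\ln v+w),\nn\\
\xi^2J_I={}&v\ln v-\tfrac13w(\kappa+1+\ln v).\nn
\end{align}
The subtraction terms are $\xi^2S_T^\circ=\kappa+\rho+2+2\ln v$ and $\xi^2S_m^\circ=1$.

The weights in \eqref{master} are polynomials plus poles in $z=1-\bar xv$. For example,
\[
fT=1+x^2-2\bar x^2wv-\frac{x(1+x)}z+\frac{x^2}{2z^2}.
\]
It therefore suffices to know $\mathcal I[\varphi]=\int_x^1\varphi\,dz/z=\sum_{k\ge0}\bar x^{k+1}\int_0^1v^k\varphi\,dv$. The weight $1/z^2$ gives $\bar x\,\partial_{\bar x}\mathcal I$, and the polynomial weights are read off from the Taylor coefficients. With $X=\ln x$ and $\mathcal L=\Li(\bar x)$, the series sum to
\[
\mathcal I[1]=-X,\qquad \mathcal I[\ln v]=-\mathcal L,\qquad
\mathcal I[\ln(w/v)]=-\tfrac12X^2,\qquad \mathcal I[\Xi]=X(\zeta_2-\mathcal L).
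\]
The trilogarithms of the three terms of $\Xi$ cancel. The integrals with weight $fT$ are
\begin{align*}
\textstyle\int fT\,dz&=t\equiv x(1+x)X+\tfrac16\bar x(4+7x+4x^2),\\
\textstyle\int fT\ln v\,dz&=x(1+x)\mathcal L+\tfrac12x^2X-\tfrac1{18}\bar x(13+10x+13x^2),\\
\textstyle\int fT\ln(w/v)\,dz&=\tfrac12x(1+x)X^2+\tfrac12x\bar xX,\\
\textstyle\int fT\,\Xi\,dz&=\big[x(1+x)X+\tfrac12x\bar x\big]\mathcal L+\tfrac12x^2X^2-\tfrac12\bar x^3-\zeta_2t,\\
\textstyle\int fT\,[1/v]_+\,dz&=\tfrac12x\bar x\big[(2+x)X+\bar x\big]-\bar x^3,\\
\textstyle\int fT\,[\ln v/v]_+\,dz&=\tfrac12x\bar x\big[(2+x)\mathcal L+xX\big]+\tfrac32\bar x^3 .
\end{align*}
The other weights are treated in the same way. Collecting all terms, we find, up to corrections of order $m^2/p_T^2$,
\begin{equation}
\boxed{\;\xi^2F(x)=t\big[(\kappa+\rho)\ell-\tfrac12\rho^2\big]+h\,\rho\big(\kappa-\tfrac12\rho\big)+k_1\ell+k_2\kappa+k_3\rho+k_0\;}
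\label{large}
\end{equation}
with $h=\bar x(1+\bar x^2)/3$ and
\begin{align}
k_1={}&x(1+x)(2\mathcal L+3X)+\tfrac1{18}\bar x(16+31x-2x^2),\nn\\
k_2={}&\tfrac12x(1+x)X^2-\tfrac16x(13+21x+2x^2)X-\tfrac1{18}\bar x(32+71x+23x^2),\nn\\
k_3={}&\tfrac12x(1+x)X^2-\tfrac12x(3+x)X+\tfrac16\bar x(4-25x+11x^2),\\
k_0={}&x(1+x)X\big(\mathcal L+\tfrac32X\big)-\tfrac16x(37+33x+2x^2)\mathcal L-\tfrac16x(27+58x+8x^2)X\nn\\
&-\tfrac1{54}\bar x(86-x+104x^2)-\zeta_2(3t+2h).\nn
\end{align}

For $x\to0$, Eq.~\eqref{large} agrees with \eqref{climit}, which was obtained with the opposite order of limits.

Collinear factorization gives an independent check at finite $x$. Without the $\delta(v)$ terms, the coefficient of the single logarithm $\rho$ is $t\ell+k_3-\frac52h$. It must be determined by the muon density in the electron \cite{Buza}, and direct integration confirms that
\[
t\ell+k_3-\tfrac52h=\int_x^1dz\,fT\Big(\ln\frac{p_T^2}{m_e^2\beta^2}-1\Big)+\frac x2P_{\rm ps}(x).
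\]
Here $P_{\rm ps}=\frac{20}{9x}-2+6x-\frac{56}9x^2+(1+5x+\frac83x^2)X-(1+x)X^2$ is the two-loop pure-singlet splitting function \cite{FP}.

\section{The process $e^+e^-\to e^+e^-\mu^+\mu^-$ integrated over rapidity}

Integration of \eqref{all} over $y$ gives, for any $p_T\ll\sqrt s$,
\begin{equation}
\frac{d\sigma}{dp_T^2}=\frac{2\alpha^4}{\pi m^4}\Big\{\int_{x_{1,2}<1}dy\,F_c+2\int_0^1\frac{dx}x\big[F(x)-F_c\big]\Big\}.\label{split}
\end{equation}

\subsection{The transverse momentum spectrum}

For $p_T\gg m$ define
\begin{equation}
Y=\ln\frac s{p_T^2},\qquad E=\ln\frac{p_T^2}{m_e^2},\qquad \rho=\ln\frac{p_T^2}{m^2}.
\end{equation}
Then $\ell=E-2X$ and $\kappa=2Y+E-4+2\hat X$, with $\hat X=\ln(x\bar x)$. Let $\langle\varphi\rangle$ denote $\int_0^1\varphi\,dx/x$ after removal of the pure powers of $X$ that survive at $x\to0$. The second integral in \eqref{split} is then $\langle F\rangle$. The required moments are
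\begin{gather*}
\langle t\rangle=-\tfrac{11}9,\qquad \langle tX\rangle=\tfrac{421}{216},\qquad
\langle t\hat X\rangle=\tfrac{565}{108}-\tfrac{13}6\zeta_2,\qquad
\langle tX\hat X\rangle=-\tfrac{8821}{648}+\tfrac{89}{36}\zeta_2+\tfrac{11}3\zeta_3,\\
\langle h\rangle=-\tfrac{17}{18},\qquad \langle h\hat X\rangle=\tfrac{103}{54}-\tfrac23\zeta_2,\qquad
\langle k_1\rangle=3\zeta_2-\tfrac{761}{108},\qquad
\langle k_1X\rangle=\tfrac{4937}{324}-\tfrac52\zeta_2-6\zeta_3,\\
\langle k_2\rangle=\tfrac{205}{54},\qquad \langle k_2\hat X\rangle=-\tfrac{475}{24}+\tfrac{127}{18}\zeta_2+\tfrac32\zeta_3,\qquad
\langle k_3\rangle=\tfrac{11}{36},\qquad \langle k_0\rangle=\tfrac{2099}{81}-\tfrac{85}{18}\zeta_2-3\zeta_3 .
\end{gather*}
The first integral in \eqref{split} is that of the polynomial \eqref{climit} over $|y|<Y/2$. Adding the two, we obtain $d\sigma/dp_T^2=2\alpha^4\mathcal P/(\pi p_T^4)$, where
\begin{equation}
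\boxed{\begin{aligned}
\mathcal P={}&\tfrac49Y^3+\big[\tfrac43(E+\rho)-\tfrac{32}9\big]Y^2\\
&+\big[\tfrac23(E^2+2E\rho-\rho^2)-\tfrac{76}9E-\tfrac{52}9\rho+\tfrac{46}9-\tfrac{10}3\zeta_2\big]Y\\
&-\tfrac{22}9E^2-\tfrac{13}6(2E\rho-\rho^2)+\big(\tfrac{443}{27}-\tfrac83\zeta_2\big)E+\big(8-\tfrac83\zeta_2\big)\rho\\
&+\tfrac{1157}{54}+9\zeta_2-\tfrac{16}3\zeta_3 .
\end{aligned}}
\label{spectrum}
\end{equation}
The neglected terms are suppressed by $m^2/p_T^2$, by $m_e^2/m^2$, or by at least $p_T/\sqrt s$.

The coefficient of $E^2$, namely $\frac23Y-\frac{22}9$, is what the double-logarithmic EPA gives. The remaining terms matter at LEP energies. For $\sqrt s=200$ GeV and $p_T=2$ GeV we have $Y=9.21$, $E=16.54$ and $\rho=5.88$, so $\mathcal P\simeq2.88\times10^3$. The EPA with the flux logarithm $\ln(s/m_e^2)$ gives $(Y+E)^2(\frac23Y-\frac{22}9)\simeq2.45\times10^3$, which is about 15\% lower.

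\subsection{The total cross section}

As a last check we integrate \eqref{split} over all $p_T$. Let $L=\ln(s/m^2)$ and $l=\ln(m^2/m_e^2)$, and measure cross sections in units of $\alpha^4/(\pi m^2)$. The rapidity interval has length $L-\rho$, and
\begin{align*}
\textstyle\int L_1L_2\,dy&=\tfrac23L^3+2L^2l+Ll^2+(2L^2-l^2)\rho-2(L+l)\rho^2-\tfrac23\rho^3,\\
\textstyle\int(L_1+L_2)\,dy&=2(L^2+Ll-l\rho-\rho^2).
\end{align*}
Let $C$ be the value of \eqref{central} at $L_1=L_2=0$. We integrate its dilogarithmic terms by parts and use $\int_0^\infty a^n\rho^kd\xi=k!/(n-1)^{k+1}$. Powers of $\rho$ at the upper limit cancel. Without them, \eqref{Z} gives $Z(\infty)=\frac79\zeta_2-\frac29$ and $\int_0^\infty aZ\,d\xi=\frac16\zeta_2-\frac7{18}\zeta_3$. Hence
\[
\int_0^\infty C\,d\xi=\tfrac{574}{81}-\tfrac73\zeta_2,\qquad
\int_0^\infty\rho\,C\,d\xi=\tfrac{3227}{486}-\tfrac{173}{54}\zeta_2-\tfrac{49}{18}\zeta_3 .
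\]
The first term of \eqref{split} therefore contributes
\begin{align}
\sigma_c={}&\tfrac{28}{27}L^3+\tfrac{28}9L^2l+\tfrac{14}9Ll^2-\tfrac{178}{27}L^2-\tfrac{260}{27}Ll-\tfrac{41}{27}l^2\nn\\
&+\big(\tfrac{226}{27}-\tfrac{14}3\zeta_2\big)L+\tfrac{92}{27}l-2+\tfrac{173}{27}\zeta_2+\tfrac{49}9\zeta_3 .
\end{align}

In the second term of \eqref{split} we integrate over $\vc p$ first. The angle-dependent terms vanish, and \eqref{Kint} gives
\[
\int F(x)\,d\xi=\frac23\int_x^1dz\Big\{(2T+1)\big[f(\Lambda'\ell'-\tfrac12\zeta_2)-\bar\beta\Lambda'\big]+(4z\bar z\bar\beta-f)\big(\Lambda'-\tfrac12\big)\Big\},
\]
where $\Lambda'=\ln(s\beta z\bar z/m_e)-\frac12$ and $\ell'=\ln[\bar\beta/(m_e^2\beta^2z\bar z)]$. At fixed $z$ this integrand extends over $0<\beta<1$, and the subtracted small-$\beta$ form extends over $0<\beta<1/z$. The $\beta$ and $z$ integrals are derivatives of beta functions, and they give
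\begin{equation}
\sigma_f=-\tfrac{302}{27}Ll-\tfrac{151}{27}l^2-\tfrac{1213}{81}L+\big(\tfrac{5303}{162}-\tfrac{56}9\zeta_2\big)l+\tfrac{52375}{486}+\tfrac{41}{27}\zeta_2-\tfrac{112}9\zeta_3 .
\end{equation}
The sum is
\begin{align}
\sigma_c+\sigma_f={}&\tfrac{28}{27}L^3-\tfrac{178}{27}L^2-\big(\tfrac{535}{81}+\tfrac{14}3\zeta_2\big)L+\tfrac{28}9L^2l+\tfrac{14}9Ll^2-\tfrac{562}{27}Ll-\tfrac{64}9l^2\nn\\
&-\big(\tfrac{56}9\zeta_2-\tfrac{5855}{162}\big)l-7\zeta_3+\tfrac{214}{27}\zeta_2+\tfrac{51403}{486}.
\end{align}
This agrees term by term with the known total cross section \cite{KL,BFKK}, as quoted in Eq.~(7) of Ref.~\cite{AK}. The single-logarithmic and constant terms test the non-logarithmic part of \eqref{central}, including $Z$.

\section{Conclusion}

We have calculated the inclusive muon distribution in $e^+e^-\to e^+e^-\mu^+\mu^-$ by the two-photon mechanism, keeping all terms that survive at high energy. Equation~\eqref{central} holds at central rapidity for any $p_T/m$. Equations \eqref{large} and \eqref{all} cover all rapidities at $p_T\gg m$, and Eq.~\eqref{spectrum} is their integral over rapidity. These formulas extend to the $p_T$ distribution the accuracy that was known analytically for the total cross section. They also determine the terms that the EPA leaves open through its choice of a maximal photon virtuality.

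The calculation is of order $\alpha^4$. It omits radiative corrections and the bremsstrahlung and annihilation diagrams. For $p_T\sim m$ outside the central region, the integral \eqref{master} has not been done in closed form. The L3 cross sections \cite{L3} involve cuts on both muons, so they cannot be compared directly with our inclusive spectrum. The formulas can be used as analytic benchmarks for two-photon generators and for inclusive muon rates.

\end{document}
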